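\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ECE}{\textnormal{\textsc{EnvyCycleElimination}}}

\title{Approximate Envy-Freeness up to any $k$ Goods:\\ A Short Proof via Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of \citet{FKW26} that, for every $k\geq 2$ and any number of agents with additive valuations, a $\frac{k+1}{k+2}$-EFkX allocation exists and can be computed in polynomial time. The agents first swap their bundles for sets of at most two unallocated goods, then play $k-1$ rounds of Round Robin, and the leftover goods are assigned by Envy Cycle Elimination. The algorithm is strongly polynomial even when $k$ is part of the input. With a suitable picking order, its outcome is also EF1.
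\end{abstract}

\section{Introduction}

Discrete fair division asks how indivisible goods should be shared among agents who value them differently \citep{survey}. Its best-known open problem concerns \emph{envy-freeness up to any good (EFX)} \citep{CKMPSW19}, under which no agent prefers another agent's bundle to her own once an arbitrary good is deleted from it. For additive valuations, EFX allocations exist for three agents \citep{CGM24}, but the question is unresolved for an arbitrary number of agents. Two relaxations have received particular attention:
\begin{itemize}
\item[-] \emph{$\alpha$-EFX} \citep{PR20}, where each agent needs only an $\alpha$ fraction of her value for what is left of the other bundle;
\item[-] \emph{EFkX} \citep{ARS22}, where $k$ arbitrary goods are deleted instead of one.
\end{itemize}

\citet{FKW26} combined the two. Their main theorem is that $\frac{k+1}{k+2}$-EFkX allocations exist for every fixed $k\geq 2$ and can be found in polynomial time. Its proof rests on an eight-step procedure, \textsc{G3PA}, which moves bundles along the paths and cycles of a modified envy graph. Six properties of the outcome are verified by a case analysis over the steps, and the number of iterations is bounded by $O(nm^{k+1})$, for $n$ agents and $m$ goods.

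Recently, \citet{AKMV26} obtained a second proof, with the better factor $(\sqrt{4k^2+1}-1)/(2k)$. They run a local search with three kinds of moves on a penalized Nash welfare, after a matching-based reduction that makes this objective positive, and they tune the penalty to balance two bounds. The search takes pseudo-polynomial time. For polynomial time, they analyze a further variant with thresholds, which loses a factor $1-\delta$.

\subsection{Our Contribution}

We show that the theorem of \citet{FKW26} follows from a single swap rule and two standard subroutines.

\begin{inftheorem}\label{inf:main}
For all $k\geq 2$, every additive instance has a $\frac{k+1}{k+2}$-EFkX allocation, and one can be found in strongly polynomial time, even if $k$ is part of the input.
\end{inftheorem}

\noindent The whole proof consists of Lemmas~\ref{lem:complete}, \ref{lem:swap} and~\ref{lem:draft}, each of which takes a few lines. It has no modified valuations, welfare objective or parameter to tune. Zero values and instances with few goods need no separate treatment, and one argument gives both existence and the running time. We do not match the factor of \citet{AKMV26}.

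The same algorithm also gives \emph{envy-freeness up to one good (EF1)}.

\begin{inftheorem}\label{inf:ef1}
The allocation in Informal Theorem~\ref{inf:main} can in addition be made EF1, still in strongly polynomial time.
\end{inftheorem}

\noindent To our knowledge, the best factor previously achieved in polynomial time together with exact EF1 is $(k+\sqrt{k^2+4}-2)/(2k)$, by the layered drafting algorithm of \citet{AKMV26}. Ours is larger for every $k\geq2$; for $k=2$ it is $3/4$ in place of $1/\sqrt2$.

\subsection{An overview of our techniques}

As in both earlier proofs, we build a partial allocation in which every unallocated good is small, and then complete it. The completion lemma was stated for $k=1$ by \citet{MS23}, after implicit uses by \citet{AMN20} and \citet{FHLSY21}, and for general $k$ by \citet{FKW26}. We reprove the case that we need.

To obtain small leftovers, \citet{FKW26} maintain bundles of $k+1$ goods throughout their search. Our observation is that bundles of at most \emph{two} goods suffice, whatever the value of $k$. Once no agent prefers a pair of unallocated goods to her bundle, we let every agent pick $k-1$ more goods. Each pick is worth at least as much to her as any leftover good. Her earlier bundle is worth at least \emph{twice} as much, since she did not prefer the pair formed by the leftover good and one of her picks. This gives the required factor $2+(k-1)=k+1$.

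The individual operations are not new. Our swap rule is the minimal envied subset rule of \citet{CKMS21}, restricted to sets of size at most two. Similar swaps are among the steps of the \textsc{3PA} algorithm of \citet{AFS24}, and of \textsc{G3PA}. The idea of adding $k-1$ favorite goods to a bundle is due to \citet{FKW26}, who apply it to certain singleton bundles; they also use Round Robin and Envy Cycle Elimination to get the factor $\frac{k}{k+1}$. For EF1, we order the picks by the envy graph, as \citet{BB18} do.

\subsection{Further Related Work}

Exact EF2X allocations exist for restricted additive valuations \citep{ARS22}, for four agents \citep{AGS25}, and on hypergraphs of girth at least three; see \citet{KLSS26} for a simple construction in the last setting, which also uses swaps with unallocated goods. For $k=1$, the factor $0.618$ of \citet{AMN20} was recently raised to $1/\sqrt2$ by \citet{AAAHST26}. \citet{FKW26} also study $2/3$-EFX for eight agents and EFkX orientations, which we do not revisit.

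\section{Preliminaries}

Let $N$ be a set of $n$ agents and $M$ a set of $m$ goods. Agent $i$ has a value $v_i(g)\geq0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq M$. A \emph{partial allocation} $\X=(X_i)_{i\in N}$ is a tuple of disjoint, possibly empty, subsets of $M$, called \emph{bundles}. We call $v_i(X_i)$ the \emph{utility} of agent $i$. The \emph{pool} $\PP(\X)$ is the set of goods in no bundle, and $\X$ is an \emph{allocation} if the pool is empty.

\begin{definition}[$\alpha$-EFkX and EF1]
Let $\alpha\in(0,1]$. A partial allocation $\X$ is \emph{$\alpha$-EFkX} if $v_i(X_i)\geq\alpha\cdot v_i(X_j\setminus Y)$ for all $i,j\in N$ and all $Y\subseteq X_j$ with $|Y|=k$. When $\alpha=1$, we say that $\X$ is \emph{EFkX}. It is \emph{EF1} if for all $i,j\in N$ there is some $Y\subseteq X_j$ with $|Y|\leq1$ and $v_i(X_i)\geq v_i(X_j\setminus Y)$.
\end{definition}

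\noindent The deleted goods may have value zero. The EFkX condition holds automatically when $i=j$ or $|X_j|\leq k$.

\begin{definition}[$\beta$-critical good]
A good $g\in\PP(\X)$ is \emph{$\beta$-critical} if $v_i(g)>\beta\cdot v_i(X_i)$ for some agent $i$.
\end{definition}

\subsection{Useful Subroutines}

In a \emph{round of Round Robin}, the agents take turns in a fixed order, and each adds to her bundle a good of the current pool that she values most. The picking stops if the pool runs out.

The \emph{envy graph} of $\X$ has an edge $(i,j)$ whenever $v_i(X_j)>v_i(X_i)$. To \emph{resolve} a cycle of this graph, we give each agent on it the bundle of her successor. This permutes the bundles and lowers no utility. Each agent on the cycle now envies fewer bundles, and every other agent envies as many as before. Hence, after at most $n^2$ resolutions the graph is acyclic, and so some bundle is envied by nobody.

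The \ECE{} algorithm of \citet{LMMS04} repeats the following while the pool is nonempty: resolve cycles until none is left, and then add an arbitrary good of the pool to an unenvied bundle. It makes at most $mn^2$ resolutions, and utilities never decrease.

\subsection{From Partial to Full Allocations}

\begin{lemma}\label{lem:complete}
Let $\beta\geq0$, and let $\X$ be an EFkX partial allocation with no $\beta$-critical goods. Then \ECE{} turns $\X$ into a $\frac{1}{1+\beta}$-EFkX allocation $\Z$.
\end{lemma}

\begin{proof}
Fix an agent $i$ and a final bundle $Z_j$. If no good was added to this bundle, then it is a bundle of $\X$, and the EFkX condition still holds because $v_i(Z_i)\geq v_i(X_i)$. Otherwise, let $g$ be the last good added to it. Nobody envied $Z_j\setminus\{g\}$ at that moment, and utilities never decrease, so
\begin{equation}\label{eq:last}
v_i(Z_j\setminus\{g\})\leq v_i(Z_i).
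\end{equation}
Adding $v_i(g)\leq\beta\, v_i(X_i)\leq\beta\, v_i(Z_i)$ gives $v_i(Z_j)\leq(1+\beta)\,v_i(Z_i)$.
\end{proof}

\section{Approximate EFkX allocations}\label{sec:main}

Our algorithm is given as Algorithm~\ref{alg:main}. We analyze Steps~1 and~2 in turn, and then combine them with Lemma~\ref{lem:complete}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{SwapPickComplete}}\label{alg:main}
\KwIn{Additive valuations $(v_i)_{i\in N}$ and an integer $k\geq2$.}
\KwOut{A $\frac{k+1}{k+2}$-EFkX allocation.}
\smallskip
\textbf{Step 1.} Start with $X_i=\emptyset$ for all $i\in N$\;
\While{$v_i(S)>v_i(X_i)$ for some $i\in N$ and some $S\subseteq\PP(\X)$ with $|S|\leq2$}{
  Among all such $i$ and $S$, choose them so that $|S|$ is smallest\;
  Set $X_i\gets S$, returning the old bundle of $i$ to the pool\;
}
Call the result $\X^1$\;
\smallskip
\textbf{Step 2.} Extend $\X^1$ by $k-1$ rounds of Round Robin, in any order. Call the result $\X^2$\;
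\smallskip
\textbf{Step 3.} Complete $\X^2$ by \ECE{} and return the result\;
\end{algorithm}

\subsection{Swapping with the Pool}

\begin{tcolorbox}[colback=white,title=Properties of the partial allocation $\X^1$]
\begin{enumerate}[label=(\alph*),itemsep=0.3ex]
\item Every bundle has at most two goods.
\item $v_i(S)\leq v_i(X^1_i)$ for every agent $i$ and every $S\subseteq\PP(\X^1)$ with $|S|\leq2$.
\item $v_i(g)\leq v_i(X^1_i)$ for every agent $i$ and every good $g$ that lies in a bundle of size two.
\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:swap}
Step~1 stops after at most $nm^2$ swaps, and $\X^1$ has Properties (a)--(c).
\end{lemma}

\begin{proof}
A swap strictly raises the utility of one agent and changes no other bundle. So no agent takes the same set twice, and there are at most $m^2$ sets of one or two goods. Property~(a) holds by construction, and (b) is the stopping condition. For (c), consider the swap that created a bundle of size two. Since $|S|$ was smallest, no agent at that time preferred a single good of the pool to her own bundle. Both goods came from the pool, and no utility has decreased since.
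\end{proof}

\subsection{Eliminating the Critical Goods}

\begin{lemma}\label{lem:draft}
If $k\geq2$ and $\X^1$ has Properties (a)--(c), then $\X^2$ is EFkX and has no $\frac{1}{k+1}$-critical goods.
\end{lemma}

\begin{proof}
Fix an agent $i$. By (a), a bundle of $\X^2$ with more than $k$ goods consists of a two-good bundle of $\X^1$ and exactly $k-1$ goods of $\PP(\X^1)$. Deleting $k$ of its goods leaves a single good, which by (b) or (c) is worth at most $v_i(X^1_i)\leq v_i(X^2_i)$ to agent $i$. Hence $\X^2$ is EFkX.

Now let $g\in\PP(\X^2)$. Since $g$ was available throughout Step~2, agent $i$ picked $k-1\geq1$ goods, each worth at least $v_i(g)$ to her. Let $h$ be one of them. The goods $g$ and $h$ are distinct members of $\PP(\X^1)$, so (b) gives $v_i(X^1_i)\geq v_i(g)+v_i(h)\geq2v_i(g)$. Therefore
\[
v_i(X^2_i)\;\geq\;2v_i(g)+(k-1)\,v_i(g)\;=\;(k+1)\,v_i(g).\qedhere
\]
\end{proof}

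\noindent The main theorem follows.

\begin{theorem}\label{thm:main}
For every integer $k\geq2$ and any number of agents with additive valuations, Algorithm~\ref{alg:main} returns a $\frac{k+1}{k+2}$-EFkX allocation. It runs in strongly polynomial time, with a bound that does not depend on $k$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:swap} and~\ref{lem:draft}, we may apply Lemma~\ref{lem:complete} to $\X^2$ with $\beta=\frac1{k+1}$, which gives the factor $\frac{k+1}{k+2}$. Step~1 makes at most $nm^2$ swaps, each found among at most $nm^2$ candidates. Steps~2 and~3 assign at most $m$ goods and resolve at most $mn^2$ cycles. The only arithmetic is computing and comparing sums of input values.
\end{proof}

\begin{remark}
The analysis is tight. Take two agents with identical valuations, $2k+3$ goods of value $1$, and $k$ goods of value $0$. After Step~2, each agent holds $k+1$ goods of value $1$. Step~3 may give all goods of value $0$, and then the last good, to the same agent. Deleting the goods of value $0$ from her bundle leaves value $k+2$, while the other agent has utility $k+1$.
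\end{remark}

\section{Approximate EFkX together with EF1}

Theorem~\ref{thm:main} allows any picking order in Step~2. We now use this freedom.

\begin{theorem}\label{thm:ef1}
For every integer $k\geq2$ and any number of agents with additive valuations, an allocation that is both EF1 and $\frac{k+1}{k+2}$-EFkX can be computed in strongly polynomial time.
\end{theorem}

\begin{proof}
After Step~1, resolve cycles until the envy graph is acyclic, and let $\X^1$ denote the result. This keeps the same bundles and lowers no utility, so Properties (a)--(c) still hold. Run Step~2 in a topological order of the envy graph, so that $i$ precedes $j$ whenever $i$ envies $j$. The EFkX guarantee and the running time follow as in Theorem~\ref{thm:main}.

We claim that $\X^2$ is EF1. Let $T_i$ be the set of goods picked by agent $i$ in Step~2, and fix $i\neq j$.
\begin{itemize}[leftmargin=*]
\item[-] \emph{Case 1: $i$ precedes $j$.} Agent $i$ values each pick of $j$ at most as much as her own pick in the same round, so $v_i(T_j)\leq v_i(T_i)$. By (a) and (c), deleting at most one good from $X^1_j$ leaves a set worth at most $v_i(X^1_i)$ to her.
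\item[-] \emph{Case 2: $j$ precedes $i$.} Then $v_i(X^1_j)\leq v_i(X^1_i)$. Agent $i$ values each pick of $j$ after the first at most as much as her own pick in the previous round. So deleting at most one good from $T_j$ leaves a set worth at most $v_i(T_i)$ to her.
\end{itemize}
In both cases, adding the two bounds proves the claim. Finally, each bundle after Step~3 either is a bundle of $\X^2$ or satisfies~\eqref{eq:last}. As utilities never decrease, the final allocation is EF1.
\end{proof}

\section{Future Work}

Can the factor $(\sqrt{4k^2+1}-1)/(2k)$ of \citet{AKMV26} be reached in polynomial time together with exact EF1? It is tempting to allow sets of three goods in Step~1, but the first half of Lemma~\ref{lem:draft} then no longer follows. Deleting $k$ goods may leave one good from Step~1 and one from Step~2, and our argument bounds their values only separately.

\end{document}
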